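\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fine}{{\hfill\qedsymbol}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\erf}{erf}
\numberwithin{equation}{section}

\begin{document}

\title[]{Complex dimensions \\ of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We disprove the conjecture of Lapidus that the complex dimensions of a Cartesian product are sums of complex dimensions of the factors, and we prove it under three growth conditions, none of which can be omitted. We also determine the complex dimensions of the Cantor dust, confirming a conjecture of Lapidus, Radunovi\'c and \v Zubrini\'c.

\vskip1cm
\section{Introduction}

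If two compact sets have a Minkowski dimension, then the dimension of their Cartesian product is the sum of the two. The theory of complex dimensions, developed by Lapidus \& van Frankenhuijsen \cite{LvF} and by Lapidus, Radunovi\'c \& \v Zubrini\'c \cite{LRZbook}, replaces this single number by the set of poles of a zeta function, and one would like to know whether the sum rule survives.

\smallskip
Throughout, $A\subset\RR^N$ is a non-empty compact set of upper Minkowski dimension $D_A<N$, the same convention applies to $B\subset\RR^{N'}$, and $s=\sigma+it$. With $A_\delta$ the $\delta$-neighbourhood of $A$, the distance zeta function is
\begin{equation}\label{1-1}
\zeta_A(s)=\int_{A_\delta} d(x,A)^{s-N}\dd x .
\end{equation}
The abscissa of absolute convergence is $D_A$ (see \cite{LRZadv}), and a change of $\delta>0$ only adds an entire function that is bounded in vertical strips. Meromorphic continuations of $\zeta_A$ are always understood on connected open sets containing the half-plane $\sigma\ge N$, and their poles are the {\it complex dimensions} of $A$. If $\zeta_A$ is meromorphic on $\CC$, we denote the set of its poles by $\DD(A)$.

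\smallskip
With a K\"unneth formula for a prospective fractal cohomology in view, Lapidus \cite[Conjecture 3.16]{Lap} conjectured that
\begin{equation}\label{1-2}
\DD(A\times B)\subseteq \DD(A)+\DD(B)
\end{equation}
whenever the three zeta functions are meromorphic on $\CC$, and that equality is the typical case. The conjecture has a finer form, phrased in terms of divisors, in which zeros are recorded as well, and it may also be stated relative to a smaller domain. The evidence comes from special cases, mainly the products $A\times[0,1]^m$ treated in \cite[Section 3.4]{LRZadv} and the Cantor dust $C\times C$, where $C$ is the middle third Cantor set. Put $p=2\pi/\log 3$. It is shown in \cite{LRZdiss} (see also \cite[Example 4.7.15]{LRZbook}) that the poles of the relative zeta function
\begin{equation}\label{1-3}
\int_{(0,1)^2} d(x,C\times C)^{s-2}\dd x
\end{equation}
are contained in
\begin{equation}\label{1-4}
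(\log_34+ip\ZZ)\cup(\log_32+ip\ZZ)\cup\{0\},
\end{equation}
and it is conjectured there that every point of the first progression is a pole; see also \cite[Section 3.4.8]{Lap}. More recently, Leathrum \cite{Lea} proved that $\zeta_{C\times C}$ has no poles outside the first progression.

\smallskip
In this paper we settle both conjectures. We work with the Gaussian integral
\begin{equation}\label{1-5}
W_A(u)=\pi^{-N/2}e^{Nu}\int_{\RR^N}\exp\big(-e^{2u}d(x,A)^2\big)\dd x\qquad(u\in\RR),
\end{equation}
which for convex sets is Hadwiger's form \cite{Had} of the Wills functional of a dilate of $A$. Squared distances add in a product, and therefore
\begin{equation}\label{1-6}
W_{A\times B}(u)=W_A(u)W_B(u),\qquad W_{\lambda A}(u)=W_A(u+\log\lambda)\quad(\lambda>0).
\end{equation}
In Section 2 we check that the complex dimensions of $A$ are the poles of the Laplace transform of $W_A$, and we show that $W_A$ can be prescribed with great freedom, up to an error smaller than every exponential. The first outcome is that \eqref{1-2} is false.

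\medskip
{\bf Theorem 1.} {\sl Let $0<D<1$, $\beta<2D$ and $0<\kappa<D-\beta/2$. There is a compact set $A\subset\RR$ with $\DD(A)=\{D\}$ such that
\begin{equation}\label{1-7}
\DD(A\times\lambda A)=\{2D,\ \beta+i\kappa\log\lambda,\ \beta-i\kappa\log\lambda\}\qquad\text{for every }\lambda>0 .
\end{equation}
Further, let $S$ be any subset of the half-plane $\sigma\le\beta$ that is closed under conjugation and has no finite accumulation point. Then there is a compact set $B\subset\RR$ with
\[
\DD(B)=\{D\}\qquad\text{and}\qquad\DD(A\times B)=\{2D\}\cup S .
\]
All the zeta functions concerned are meromorphic on $\CC$, with simple poles.}

\medskip
If $\delta$ is dilated along with $A$, then $\zeta_{\lambda A}(s)=\lambda^s\zeta_A(s)$. Thus in \eqref{1-7} the zeros and poles of the factors stay fixed while the poles of the product move. It follows that no rule in terms of the divisors of the factors can give the complex dimensions of a product.

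\smallskip
The conjecture can nevertheless be repaired. We call $A$ {\it tame} if $\zeta_A$ is meromorphic on $\CC$ and for each vertical strip of finite width there is a number $\theta<\pi/4$ such that the following conditions hold in that strip.

\smallskip\noindent
(T1) The number of poles with $|t-T|\le1$, counted with multiplicity, is bounded independently of $T$.

\noindent
(T2) The coefficients of the principal part at a pole $\omega$ are $O(e^{\theta|\Im\omega|})$.

\noindent
(T3) For each $\xi>0$ one has $\zeta_A(s)\ll_\xi e^{\theta|t|}$ when $s$ has distance at least $\xi$ from all poles.

\medskip
{\bf Theorem 2.} {\sl Let $A$ and $B$ be tame, and put $\Sigma=\DD(A)+\DD(B)$. Remove the accumulation points of $\Sigma$ from $\CC$, and let $\Omega$ be the component of the remaining set that contains a right half-plane.

{\rm (a)} The function $\zeta_{A\times B}$ continues meromorphically to $\Omega$. If it continues meromorphically to any domain $U$, then all its poles in $U$ belong to $\Sigma$. If moreover the poles of $\zeta_A$ and $\zeta_B$ are simple, then so are those of $\zeta_{A\times B}$, and for $z\in U$ one has
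\begin{equation}\label{1-8}
\res_{s=z}\zeta_{A\times B}(s)=\frac12\sum_{\substack{\omega\in\DD(A),\ \omega'\in\DD(B)\\ \omega+\omega'=z}}
\frac{\Gamma\big(\frac{N-\omega}2\big)\Gamma\big(\frac{N'-\omega'}2\big)}{\Gamma\big(\frac{N+N'-\omega-\omega'}2\big)}\,
\res_{s=\omega}\zeta_A(s)\,\res_{s=\omega'}\zeta_B(s),
\end{equation}
the sum being absolutely convergent.

{\rm (b)} For all $\lambda>0$ outside a countable set, $\Omega$ is the largest domain to which $\zeta_{A\times\lambda B}$ continues meromorphically, and the set of its poles is exactly $\Sigma\cap\Omega$.}

\medskip
The sets in Theorem 1 satisfy (T1) and (T2), so (T3) cannot be dropped. The other two conditions are needed as well, even if (T3) is strengthened to polynomial growth.

\medskip
{\bf Theorem 3.} {\sl Let $0<D<1$. There are compact sets $A,B_1,B_2\subset\RR$ of dimension $D$ with the following properties. Their zeta functions are meromorphic on $\CC$, have only simple poles, and satisfy {\rm(T3)} with a power of $|t|+2$ in place of $e^{\theta|t|}$. The set $A$ is tame, $B_1$ satisfies {\rm(T1)}, and $B_2$ satisfies {\rm(T2)}. For $j=1,2$ the function $\zeta_{A\times B_j}$ is meromorphic on $\CC$, and
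\[
2D-4\in\DD(A\times B_j),\qquad 2D-4\notin\DD(A)+\DD(B_j).
\]}

\smallskip
For the Cantor dust we are able to exclude cancellation in all the sums \eqref{1-8}.

\medskip
{\bf Theorem 4.} {\sl One has $\DD(C\times C)=\log_34+ip\ZZ$, and the set of poles of \eqref{1-3} is the whole of \eqref{1-4}. All these poles are simple.}

\medskip
We add three comments. First, in the terminology of \cite{Lap} a set is fractal if it has a non-real complex dimension. By Theorem 1, a product of two sets that are not fractal may be fractal. Second, the sets in Theorem 3 obey the polynomial bounds, known as languidity, under which fractal tube formulae are usually derived. Hence that customary hypothesis does not restore \eqref{1-2}.

Third, Theorem 2 has content even when $\Sigma$ is not discrete. Every Cantor set on the line generated by two similarities is tame (see Subsection 3.6). Let $C_r$ be the one with convex hull $[0,1]$ and both ratios equal to $r<1/2$. We shall deduce from \eqref{1-8} that if $\log r/\log r'$ is irrational, then the line of convergence of $\zeta_{C_r\times C_{r'}}$ is a natural boundary. Sets with this property are called maximally hyperfractal in \cite{LRZmer}, where examples are assembled from infinitely many Cantor sets; we see that $C_{1/3}\times C_{1/4}$ is already one. The mechanism, a dense set of sums of poles, is the one that Egami \& Matsumoto \cite{EM} exhibited, conditionally, for the Dirichlet series of Goldbach representations.

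\bigskip
\section{The Gaussian integral}

{\bf 2.1. Two propositions.} By the Laplace transform of a function $f$ we mean $\int_0^\infty f(u)e^{-su}\dd u$, and we write $L_A(s)$ for the Laplace transform of $W_A$. Put
\[
\gamma_N(s)=\frac12\pi^{-N/2}\,\Gamma\Big(\frac{N-s}2\Big).
\]
This function has neither zeros nor poles in $\sigma<N$, and $1/\gamma_N$ is entire. By Stirling's formula,
\begin{equation}\label{2-1}
|\gamma_N(s)|=e^{-(\pi/4+o(1))|t|}\qquad(|t|\to\infty)
\end{equation}
uniformly in vertical strips.

\medskip
{\bf Proposition 1.} {\sl The integral $L_A(s)$ converges absolutely for $\sigma>D_A$. The difference $\gamma_N\zeta_A-L_A$ continues to a meromorphic function on $\CC$ that is holomorphic for $\sigma<N$. Consequently $\zeta_A$ and $L_A$ continue meromorphically to the same domains, and they have the same poles with the same multiplicities.}

\medskip
We call an entire function $w$ {\it admissible} if it is real on $\RR$ and if, in the strip $|\Im u|\le1$, one has
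\[
w(u)\ll e^{-\eta\Re u}\quad(\Re u\ge0),\qquad w(u)\ll_M e^{M\Re u}\quad(\Re u\le0)
\]
for some $\eta>0$ and every $M>0$. In this case
\[
\widetilde w(s)=\int_{-\infty}^\infty w(u)e^{-su}\dd u
\]
is holomorphic for $\sigma>-\eta$.

\medskip
{\bf Proposition 2.} {\sl Let $0<D<1$, let $w$ be admissible, and let $\eps>0$ be sufficiently small. Then there is a compact set $A\subset\RR$ with $D_A=D$ such that, for every $M>0$,
\begin{equation}\label{2-2}
W_A(u)=e^{Du}\big(1+\eps w(u)\big)+O_M(e^{-Mu})\qquad(u\to+\infty).
\end{equation}
Moreover, there is an entire function $J$, of polynomial growth in every vertical strip, such that for $\sigma>D$
\begin{equation}\label{2-3}
\zeta_A(s)=\frac1{\gamma_1(D)(s-D)}+\eps\,\frac{\widetilde w(s-D)}{\gamma_1(s)}+J(s).
\end{equation}}

\medskip
{\bf 2.2. Proof of Proposition 1.} Write $W_A=W^\flat+W^\sharp$, where $W^\flat$ is the contribution of $x\in A_\delta$ to \eqref{1-5}. For $u\ge0$ and $d\ge\delta$ we have $e^{2u}d^2\ge(e^{2u}-1)\delta^2+d^2$, whence
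\begin{equation}\label{2-4}
W^\sharp(u)\ll\exp(Nu-\delta^2e^{2u})\qquad(u\ge0).
\end{equation}
So the Laplace transform of $W^\sharp$ is entire. For $d>0$ and $\sigma<N$, Euler's integral gives
\[
\pi^{-N/2}\int_{-\infty}^\infty e^{(N-s)u}\exp(-e^{2u}d^2)\dd u=\gamma_N(s)\,d^{s-N}.
\]
The set $A$ has measure zero, so Fubini's theorem shows that
\begin{equation}\label{2-5}
\int_{-\infty}^\infty W^\flat(u)e^{-su}\dd u=\gamma_N(s)\zeta_A(s)\qquad(D_A<\sigma<N),
\end{equation}
with absolute convergence. Expanding the exponential in \eqref{1-5}, we find that the part $u<0$ of this integral equals
\[
\pi^{-N/2}\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,\frac{\zeta_A(N+2k)}{N+2k-s}.
\]
Since $\zeta_A(N+2k)\ll\delta^{2k}$, this series is meromorphic on $\CC$ and holomorphic for $\sigma<N$. The first two assertions follow. The last one is then clear, because $\zeta_A$ and $L_A$ are holomorphic for $\sigma\ge N$, and $\gamma_N$ is holomorphic and non-zero for $\sigma<N$. \fine

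\medskip
{\bf 2.3. Construction of the set.} We turn to Proposition 2. As in Lapidus \& Maier \cite{LM}, the gaps of $A$ are obtained by sampling a smooth counting function. Here that function is found by a deconvolution, and the sampling must leave no trace in the poles.

Moving the line of integration in $\widetilde w$ to $\Im u=\pm1$, we see that $\widetilde w(s)\ll e^{-|t|}$, uniformly for $\sigma$ in compact subsets of $(-\eta,\infty)$. Since $\pi/4<1$, it follows from \eqref{2-1} that
\[
\rho(v)=\frac1{2\pi i}\int_{(a)}\frac{\widetilde w(s-D)}{2\gamma_1(s)}\,e^{sv}\dd s\qquad(a>D-\eta)
\]
is a smooth real function on $\RR$ that does not depend on $a$, and that
\begin{equation}\label{2-6}
\rho^{(k)}(v)\ll_{k,a}e^{av}\qquad(v\in\RR,\ k\ge0,\ a>D-\eta).
\end{equation}
Put
\begin{equation}\label{2-7}
n(v)=\frac{e^{Dv}}{2\gamma_1(D)}+\eps\rho(v).
\end{equation}
We use \eqref{2-6} with $a=D$. For small $\eps$ it gives $n(v)\asymp n'(v)\asymp e^{Dv}$ and $n^{(k)}(v)\ll_k e^{Dv}$ on $\RR$. Hence $n$ has a smooth increasing inverse $V:(0,\infty)\to\RR$. Its $k$-th derivative is a linear combination of expressions $n^{(k_1)}\cdots n^{(k_l)}/(n')^{k+l}$, so that
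\begin{equation}\label{2-8}
V(y)=D^{-1}\log y+O(1),\qquad V^{(k)}(y)\ll_k y^{-k}\quad(k\ge1).
\end{equation}
We define
\[
\ell_j=e^{-V(j+1/2)}\quad(j\ge1),\qquad A=\{0\}\cup\Big\{\sum_{j\ge k}2\ell_j:\ k\ge1\Big\}.
\]
Since $\ell_j\asymp j^{-1/D}$, this is a compact set whose bounded complementary intervals have lengths $2\ell_j$. Take $\delta\ge\ell_1$ and put $E(x)=\erf(e^x)$. Integration over the complementary intervals gives
\begin{equation}\label{2-9}
\zeta_A(s)=\frac2s\Big(\delta^s+\sum_{j\ge1}\ell_j^s\Big),\qquad W_A(u)=1+\sum_{j\ge1}E(u+\log\ell_j),
\end{equation}
the first term in each formula coming from the two unbounded intervals. In particular $D_A=D$.

\medskip
{\bf 2.4. Computing $W_A(u)$.} Let $K\ge1$, and let $\phi$ be smooth on $[1,\infty)$, with $\phi$ and all its derivatives integrable and tending to zero at infinity. The midpoint form of the Euler--Maclaurin formula reads
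\begin{equation}\label{2-10}
\sum_{j\ge1}\phi(j+\tfrac12)=\int_1^\infty\phi(y)\dd y+\sum_{k=1}^{K-1}c_k\phi^{(k)}(1)+\int_1^\infty\psi_K(y)\phi^{(K)}(y)\dd y,
\end{equation}
with absolute constants $c_k$ and a bounded function $\psi_K$. Note that there is no term in $\phi(1)$.

We take $\phi(y)=E(u-V(y))$. As $E'(x)=2\pi^{-1/2}\exp(x-e^{2x})$, we have $E^{(k)}(x)\ll_{k,M}\min(e^x,e^{-Mx})$ on $\RR$ for $k\ge1$ and $M>0$. By \eqref{2-8}, therefore,
\[
\phi^{(k)}(y)\ll_{k,M}e^{-Mu}y^{M/D-k}\qquad(k\ge1).
\]
If $K>M/D+1$, the last two terms in \eqref{2-10} are $O(e^{-Mu})$. Also $\phi(y)=1+O(e^{-Mu})$ uniformly for $0<y\le1$. We substitute $y=n(v)$ and integrate by parts; the boundary terms vanish because $0<D<1$. Thus \eqref{2-9} yields
\[
W_A(u)=\int_0^\infty\phi(y)\dd y+O(e^{-Mu})=\int_{-\infty}^\infty E'(u-v)n(v)\dd v+O(e^{-Mu}).
\]
For $\sigma<1$ one has
\[
\int_{-\infty}^\infty E'(u-v)e^{sv}\dd v=2\gamma_1(s)e^{su}.
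\]
Inserting \eqref{2-7}, with $a=D$ in the definition of $\rho$, we see that the main term is
\[
e^{Du}+\frac\eps{2\pi i}\int_{(D)}\widetilde w(s-D)e^{su}\dd s=e^{Du}\big(1+\eps w(u)\big).
\]
This proves \eqref{2-2}.

\medskip
{\bf 2.5. Computing $\zeta_A(s)$.} In this subsection $\equiv$ denotes equality for $\sigma>D$ up to an entire function of polynomial growth in vertical strips. We apply \eqref{2-10} with $\phi(y)=e^{-sV(y)}$. For $k\ge1$ the quotient $\phi^{(k)}(y)/s$ is entire in $s$, and by \eqref{2-8} it is $O\big((1+|s|)^ky^{-\sigma/D-k}\big)$ in any vertical strip. After division by $s$, the last two terms of \eqref{2-10} are therefore holomorphic and of polynomial growth in closed strips within $\sigma>D(1-K)$. Here $K$ is arbitrary. With $v_1=V(1)$, we obtain from \eqref{2-9} that
\[
\zeta_A(s)\equiv\frac2s\Big(\delta^s+\int_{v_1}^\infty n'(v)e^{-sv}\dd v\Big)
=\frac2s\big(\delta^s-e^{-sv_1}\big)+2\int_{v_1}^\infty n(v)e^{-sv}\dd v .
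\]
The first term on the right is $\equiv0$. By \eqref{2-6} with $a$ large, so is $\int_{-\infty}^{v_1}\rho(v)e^{-sv}\dd v$. Hence
\[
\zeta_A(s)\equiv\frac1{\gamma_1(D)(s-D)}+2\eps\int_{-\infty}^\infty\rho(v)e^{-sv}\dd v,
\]
and \eqref{2-3} follows by Fourier inversion. Proposition 2 is established. \fine

\bigskip
\section{Proof of the theorems}

{\bf 3.1. Proof of Theorem 1.} Call a function on $[0,\infty)$ {\it negligible} if its Laplace transform converges in some half-plane and continues to an entire function. A function that is $O_M(e^{-Mu})$ for every $M$ is negligible. Quadratic phases provide further examples.

\medskip
{\bf Lemma 3.1.} {\sl Let $b$ and $c\ne0$ be real. Let $h$ be entire, and suppose that for every $Y>0$ one has $h(u)\ll_Y e^{b\Re u}$ in the region $\Re u\ge0$, $|\Im u|\le Y$. Then $h(u)e^{icu^2}$ is negligible.}

\medskip
{\it Proof.} Take a real $y$ with $cy>0$. For $\sigma>b$ we may replace the path $[0,\infty)$ in the Laplace integral by the segment from $0$ to $iy$, followed by the horizontal half-line from $iy$. On this half-line $|e^{icu^2}|=e^{-2cy\Re u}$, so the new integral is holomorphic for $\sigma>b-2cy$. Now let $|y|$ grow. \fine

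\medskip
We shall use the cut-off function
\[
\chi(u)=\pi^{-1/2}\int_{-\infty}^ue^{-x^2}\dd x .
\]
It is entire. In the strip $|\Im u|\le1$ it is $O(e^{-(\Re u)^2})$ for $\Re u\le0$, and $1+O(e^{-(\Re u)^2})$ for $\Re u\ge0$. In the same strip $|\cos(\kappa u^2/2)|\le e^{\kappa|\Re u|}$. Since $\kappa<D-\beta/2$, the function
\[
w(u)=\chi(u)e^{(\beta/2-D)u}\cos(\kappa u^2/2)
\]
is admissible, and Proposition 2 supplies a set $A$ with
\begin{equation}\label{3-1}
W_A(u)=e^{Du}+\eps e^{\beta u/2}\cos(\kappa u^2/2)+O_M(e^{-Mu}).
\end{equation}
By Lemma 3.1, $L_A(s)-1/(s-D)$ is entire. Thus $\DD(A)=\{D\}$ by Proposition 1.

Let $v=\log\lambda$. We multiply \eqref{3-1} by its translate and use the identity
\[
2\cos\frac{\kappa u^2}2\,\cos\frac{\kappa(u+v)^2}2=\cos\Big(\kappa vu+\frac{\kappa v^2}2\Big)+\cos\Big(\kappa u^2+\kappa vu+\frac{\kappa v^2}2\Big).
\]
Every term that still has a quadratic phase is negligible by Lemma 3.1. So \eqref{1-6} shows that $W_{A\times\lambda A}(u)$ differs by a negligible function from
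\[
\lambda^De^{2Du}+\tfrac12\eps^2\lambda^{\beta/2}e^{\beta u}\cos\big(\kappa vu+\kappa v^2/2\big).
\]
The Laplace transform of this expression is rational, with simple poles precisely at $2D$ and $\beta\pm i\kappa v$. Proposition 1 now gives \eqref{1-7}.

Given $S$, choose positive numbers $c_\omega=c_{\overline\omega}$ with $\sum_{\omega\in S}c_\omega e^{|\omega-\beta|^2}<\infty$, and put
\[
h(u)=\sum_{\omega\in S}c_\omega e^{(\omega-\beta)u}.
\]
The inequality $|zu|\le|z|^2+|u|^2/4$ shows that $h$ is entire and $O(e^{|u|^2/4})$. Because $\Re\omega\le\beta$, it also shows that $h(u)\ll e^{Y^2/4}$ for $\Re u\ge0$, $|\Im u|\le Y$. Hence $hw$ is admissible, and there are $\eps'>0$ and a set $B$ with
\[
W_B(u)=e^{Du}+\eps'h(u)e^{\beta u/2}\cos(\kappa u^2/2)+O_M(e^{-Mu}).
\]
As before, $\DD(B)=\{D\}$. Lemma 3.1 shows that $W_AW_B$ differs by a negligible function from $e^{2Du}+\frac12\eps\eps'h(u)e^{\beta u}$. Therefore
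\[
L_{A\times B}(s)-\frac1{s-2D}-\frac{\eps\eps'}2\sum_{\omega\in S}\frac{c_\omega}{s-\omega}
\]
is entire, and Proposition 1 completes the proof. \fine

\medskip
{\bf 3.2. An explicit formula.} Let $A$ be tame. For $\omega\in\DD(A)$ we define a non-zero polynomial $P_\omega$ by
\[
P_\omega(u)e^{\omega u}=\res_{s=\omega}\gamma_N(s)\zeta_A(s)e^{su}.
\]

\medskip
{\bf Lemma 3.2.} {\sl Let $a<0$. The polynomials $P_\omega$ with $\Re\omega>a$ have bounded degree, and their coefficients are $O(e^{-c|\Im\omega|})$ for some $c>0$. For $u\ge0$ one has}
\[
W_A(u)=\sum_{\Re\omega>a}P_\omega(u)e^{\omega u}+O(e^{(a+1)u}).
\]

\medskip
{\it Proof.} We use (T1)--(T3) in the strip $a-2\le\sigma\le N$. The first assertion holds for all poles in this strip, by (T1), (T2), \eqref{2-1} and Cauchy's estimates for the derivatives of $\gamma_N$.

Fix $b$ with $D_A<b<N$. Then $\zeta_A$ is bounded on the line $\sigma=b$, and inversion of \eqref{2-5} gives
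\[
W^\flat(u)=\frac1{2\pi i}\int_{(b)}\gamma_N(s)\zeta_A(s)e^{su}\dd s .
\]
By (T1) there are a number $\xi>0$ and, for each $k\in\ZZ$, numbers $t_k\in[k,k+\frac12]$ and $\sigma_k\in[a-1,a]$ such that the boundary of the rectangle $\sigma_k\le\sigma\le b$, $t_k\le t\le t_{k+1}$ has distance at least $\xi$ from all poles. On this boundary $\gamma_N(s)\zeta_A(s)\ll e^{-c|k|}$, by (T3) and \eqref{2-1}. We apply the residue theorem to each rectangle and sum over $k$. The horizontal sides cancel, except for segments within $\sigma\le a$. These segments and the left sides contribute $O(e^{au})$. The enclosed poles with $\Re\omega\le a$ contribute $O(e^{(a+1)u})$, by the first assertion and (T1). An appeal to \eqref{2-4} finishes the proof. \fine

\medskip
{\bf 3.3. Series of partial fractions.} The sums $\omega+\omega'$ may accumulate, and we must show that no pole is created in the limit. The following lemma is a form of the quasi-analyticity of rapidly convergent sequences of rational functions, which goes back to Beurling \cite{Beu} and Gonchar \cite{Gon}. We include a proof that covers repeated and multiple poles.

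\medskip
{\bf Lemma 3.3.} {\sl Let $m\ge1$ and $c>0$. Let $(s_k)$ be a bounded sequence in $\CC$, and let
\[
R_k(s)=\sum_{j=1}^m\frac{c_{k,j}}{(s-s_k)^j}\qquad\text{with}\quad c_{k,j}\ll e^{-ck}.
\]
Suppose that $F$ is meromorphic on a connected open set $U$, and that $F=\sum_kR_k$ on an open disc in $U$ which contains no $s_k$. Then the principal part of $F$ at any $z\in U$ is $\sum_{s_k=z}R_k$.}

\medskip
{\it Proof.} By the Borel--Cantelli lemma, almost every $s\in\CC$ satisfies $|s-s_k|\ge1/k$ for all large $k$. Thus $G=\sum_kR_k$ converges almost everywhere, with tail $\sum_{k>n}R_k(s)\ll_s n^me^{-cn}$. We first show that $F=G$ almost everywhere in $U$.

Let $U'$ be the connected open set obtained by removing the poles of $F$ from $U$. Put
\[
f_n=F-\sum_{k\le n}R_k,\qquad q_n(s)=\prod_{k\le n}(s-s_k)^m,
\]
\[
p_n=\frac1n\log|q_n|,\qquad h_n=\frac1n\log\max\big(|f_n|,e^{-cn/2}\big).
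\]
Then $h_n$ converges almost everywhere to the function $h$ that equals $-c/2$ where $F=G$, and $0$ elsewhere. The functions $q_n$ and $q_nf_n$ are holomorphic on $U'$, and on each compact subset they are bounded by $K^n$ for some $K$. Hence $p_n$ and
\[
p_n+h_n=\frac1n\log\max\big(|q_nf_n|,e^{-cn/2}|q_n|\big)
\]
are subharmonic on $U'$ and locally bounded above, uniformly in $n$.

A sequence of this kind either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Hor}. The sequence $p_n$ is bounded in $L^1_{\rm loc}$. So, along a subsequence, it converges almost everywhere to a subharmonic function $p_\infty\in L^1_{\rm loc}$. Along the same subsequence $p_n+h_n$ has the almost everywhere finite limit $p_\infty+h$. A second application of the theorem shows that this limit agrees almost everywhere with a subharmonic function.

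By the Riesz decomposition, locally integrable subharmonic functions lie in $W^{1,1}_{\rm loc}$, and hence so does $h$. The gradient of such a function vanishes almost everywhere on each level set, and $h$ takes only two values. Therefore $h$ is constant almost everywhere on $U'$. Its value on the given disc is $-c/2$, and this proves that $F=G$ almost everywhere.

Now fix $z\in U$. For almost all small $r>0$, the circle $|s-z|=r$ contains no $s_k$, has distance at least $k^{-2}$ from $s_k$ for all large $k$, and satisfies $F=G$ at almost all of its points. The series $G$ converges uniformly on such a circle. For every integer $l\ge0$ we deduce that
\[
\res_{s=z}\,(s-z)^lF(s)=\sum_{|s_k-z|<r}\ \res_{s=s_k}(s-z)^lR_k(s).
\]
The $k$-th term on the right is $O_l(e^{-ck})$. As $r\to0$, only the terms with $s_k=z$ remain, and the lemma follows. \fine

\medskip
{\bf 3.4. Proof of Theorem 2.} Let $Q_{\omega'}$ be the polynomials attached to $B$ as in Subsection 3.2, and let $R_{\omega,\omega'}$ be the Laplace transform of $P_\omega(u)Q_{\omega'}(u)e^{(\omega+\omega')u}$. This is a polynomial in $(s-\omega-\omega')^{-1}$ without constant term. Fix $a<0$ and put $a'=a+1+N+N'$. For $u\ge0$ we have $W_A(u)\ll e^{Nu}$ and $W_B(u)\ll e^{N'u}$. Multiplying the two expansions given by Lemma 3.2, we obtain from \eqref{1-6} that for $\sigma>N+N'$
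\begin{equation}\label{3-2}
L_{A\times B}(s)=\sum_{\Re\omega>a}\ \sum_{\Re\omega'>a}R_{\omega,\omega'}(s)+H_a(s),
\end{equation}
where $H_a$ is holomorphic for $\sigma>a'$. Here we take $a<-1$, as we may. The $R_{\omega,\omega'}$ in this sum have bounded degree, and their coefficients are
\begin{equation}\label{3-3}
\ll e^{-c|\Im\omega|-c|\Im\omega'|}.
\end{equation}
Every pair of poles with $\Re(\omega+\omega')>a'$ occurs in the sum.

By (T1), the bounds \eqref{3-3} are summable. So the double series converges locally uniformly outside the closure of $\Sigma$, and it has at most a pole at each isolated point of $\Sigma$. Thus \eqref{3-2} continues $L_{A\times B}$ meromorphically to the component of $\Omega\cap\{\sigma>a'\}$ that contains a right half-plane. As $a\to-\infty$, these components increase to $\Omega$.

Next suppose that $L_{A\times B}$ is meromorphic on a domain $U$, and let $z\in U$. Choose a bounded connected open set $U_0\subset U$ that contains $z$ and a disc in $\sigma>N+N'$. Then choose $a$ and $T$ such that $\sigma>a'$ and $|t|<T$ on $U_0$. The pairs in \eqref{3-2} with $|\Im(\omega+\omega')|>T+1$ contribute a function that is holomorphic for $|t|<T$. By (T1), only $O(X+1)$ of the remaining pairs have $|\Im\omega|\le X$. If we list them in order of increasing $|\Im\omega|$, then by \eqref{3-3} the $k$-th one has coefficients $O(e^{-c'k})$ for some $c'>0$, and the points $\omega+\omega'$ form a bounded sequence. Lemma 3.3, applied on $U_0$, shows that the principal part of $L_{A\times B}$ at $z$ is
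\begin{equation}\label{3-4}
\sum_{\omega+\omega'=z}R_{\omega,\omega'}(s).
\end{equation}
In particular there is no pole at $z$ unless $z\in\Sigma$. If the poles of $\zeta_A$ and $\zeta_B$ are simple, then $P_\omega=\gamma_N(\omega)\res_{s=\omega}\zeta_A(s)$, and similarly for $Q_{\omega'}$. Division of \eqref{3-4} by $\gamma_{N+N'}(z)$ then gives \eqref{1-8}. In view of Proposition 1, part (a) is proved.

\smallskip
For part (b), put $v=\log\lambda$. The set $\lambda B$ is tame, has the same complex dimensions as $B$, and has the polynomials $Q_{\omega'}(u+v)e^{\omega'v}$. Given $z\in\Sigma$, the sum \eqref{3-4} for $A\times\lambda B$ vanishes exactly when the polynomial in $u$
\[
\Pi_z(u,v)=\sum_{\omega+\omega'=z}P_\omega(u)Q_{\omega'}(u+v)e^{\omega'v}
\]
is zero. Suppose that this happens for uncountably many real $v$. By Lemma 3.2, $\Pi_z$ is holomorphic in $v$ for $|\Im v|<c$, so it vanishes for all real $u$ and $v$. Pick a pair $\omega_0+\omega_0'=z$ and a real $u_0$ with $P_{\omega_0}(u_0)\ne0$. The numbers $\omega'$ in the sum are distinct and do not accumulate. Hence termwise integration shows that the Laplace transform of $v\mapsto\Pi_z(u_0,v)$ is meromorphic on $\CC$ with a pole at $\omega_0'$, a contradiction.

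The set $\Sigma$ is countable. Thus, for all $\lambda$ outside a countable set, \eqref{3-4} is non-zero for every $z\in\Sigma$. For such $\lambda$, the poles in any domain of meromorphy $U$ are exactly the points of $\Sigma\cap U$. Then $U$ contains no accumulation point of $\Sigma$, so $U\subseteq\Omega$. \fine

\medskip
{\bf 3.5. Proof of Theorem 3.} We let rapidly oscillating terms multiply to a prescribed slowly varying one, a device familiar from the work of Nash \cite{Nas}. Put $T_n=4^n$ for $n\ge1$. We need finite sums
\[
g_n(u)=\sum_{z\in Z_n}c_{n,z}e^{zu}\qquad(c_{n,z}\ne0,\quad 0<|z|<1),
\]
real on $\RR$ and very small for large $n$, such that
\begin{equation}\label{3-5}
\sum_{n\ge1}g_n(u)=1 .
\end{equation}

For $B_1$ we telescope. With $z_n=e^{-4T_{n+1}}$, let $g_1(u)=e^{z_1u}$ and $g_n(u)=e^{z_nu}-e^{z_{n-1}u}$ for $n\ge2$.

For $B_2$ we use the construction of Wolff \cite{Wol}. By Vitali's covering theorem, the unit disc is, up to a null set, the disjoint union of infinitely many open discs with centres $z_j$ and radii $r_j$, where $z_1=1/4$ and $r_1=1/2$. Then $1/4\le|z_j|<1$ for all $j$. The mean value property of $z\mapsto e^{zu}$ gives $\sum_jr_j^2e^{z_ju}=1$, and the same holds with $\overline{z}_j$ in place of $z_j$. Choose $0=j_0<j_1<\dots$ with $\sum_{j>j_{n-1}}r_j^2\le e^{-4T_n}$ for $n\ge2$, and let
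\[
g_n(u)=\frac12\sum_{j_{n-1}<j\le j_n}r_j^2\big(e^{z_ju}+e^{\overline{z}_ju}\big).
\]

In both cases \eqref{3-5} holds, and $g_n(u)\ll e^{-4T_n+|u|}$ on $\CC$. Further, if $s$ lies in a fixed vertical strip and has distance at least $\xi$ from $Z_n$, then
\begin{equation}\label{3-6}
\sum_{z\in Z_n}\frac{c_{n,z}}{s-z}\ll_\xi e^{-4T_n},\qquad
\Phi_n(s):=\sum_{z\in Z_n}c_{n,z}\frac{e^{(s-z)^2/4}}{s-z}\ll_\xi e^{-4T_n-|t|}.
\end{equation}
In the first case these bounds follow from $|z_n-z_{n-1}|\le e^{-4T_n}$, and in the second from $\sum_z|c_{n,z}|\ll e^{-4T_n}$.

Now put
\[
f(u)=\sum_{n\ge1}e^{-2T_n}\cos T_nu,\qquad g(u)=\sum_{n\ge1}e^{2T_n}g_n(u)\cos T_nu,
\]
\[
w_f(u)=\chi(u)e^{-2u}f(u),\qquad w_g(u)=\chi(u)e^{-2u}g(u).
\]
The functions $w_f$ and $w_g$ are holomorphic for $|\Im u|<2$, real on $\RR$, and satisfy the bounds in the definition of admissibility with $\eta=1$. The proof of Proposition 2 uses holomorphy only on the closed strip $|\Im u|\le1$, so the proposition applies to them. Using one small $\eps$ throughout, let $A$ be the set belonging to $w_f$, and let $B=B_1$ or $B_2$ be the set belonging to $w_g$.

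For $\sigma>0$ one has $\int_{-\infty}^\infty\chi(u)e^{-su}\dd u=e^{s^2/4}/s$, whence
\[
\widetilde w_g(s)=\frac12\sum_{n\ge1}e^{2T_n}\big(\Phi_n(s+2+iT_n)+\Phi_n(s+2-iT_n)\big).
\]
By \eqref{3-6}, this series is meromorphic on $\CC$, and it is $O_\xi(e^{-|t|})$ in vertical strips at distance at least $\xi$ from its poles. The same holds for $\widetilde w_f$, which corresponds to replacing $g_n$ by the constant $e^{-4T_n}$. It follows from \eqref{2-3} and \eqref{2-1} that $\zeta_A$ and $\zeta_B$ are meromorphic on $\CC$ and satisfy (T3) with a polynomial bound. Their poles are simple, and
\begin{equation}\label{3-7}
\begin{split}
\DD(A)&=\{D\}\cup\{D-2\pm iT_n:\ n\ge1\},\\
\DD(B)&=\{D\}\cup\{D-2+z\pm iT_n:\ n\ge1,\ z\in Z_n\}.
\end{split}
\end{equation}
Thus $A$ and $B_1$ satisfy (T1). For $A$ and $B_2$ the residues at the poles with index $n$ are $O(e^{-T_n})$, so these sets satisfy (T2).

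It remains to examine the product. Up to a negligible function, $W_A(u)W_B(u)$ equals
\begin{equation}\label{3-8}
e^{2Du}+\eps e^{(2D-2)u}\big(f(u)+g(u)\big)+\eps^2e^{(2D-4)u}f(u)g(u).
\end{equation}
By \eqref{3-6}, the Laplace transforms of $f$ and $g$ are meromorphic on $\CC$, without poles in $|t|<2$. By \eqref{3-5},
\[
f(u)g(u)=\frac12+\frac14\sum_{m,n\ge1}\ \sum_{\tau}e^{2T_n-2T_m}g_n(u)e^{i\tau u},
\]
where $\tau$ runs over the non-zero numbers among $\pm T_m\pm T_n$. Here $|\tau|\ge\frac34\max(T_m,T_n)\ge3$. The Laplace transform of the general term has its poles in $|s-i\tau|<1$, and by \eqref{3-6} it is $O(e^{-2T_m-2T_n})$ for $|s-i\tau|\ge2$ in any fixed strip. So the transform of the whole sum is also meromorphic on $\CC$, without poles in $|t|<2$. By \eqref{3-8} and Proposition 1, $\zeta_{A\times B}$ is meromorphic on $\CC$ and has a pole at $2D-4$.

On the other hand, by \eqref{3-7} the only points of $\DD(A)+\DD(B)$ with $|t|<2$ are $2D$ and the points $2D-4+z$ with $z$ in some $Z_n$. Since no $Z_n$ contains $0$, none of these equals $2D-4$. \fine

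\medskip
{\bf 3.6. Cantor sets.} Let $A$ be a self-similar set with convex hull $[0,1]$, generated by two similarities with ratios $r_1\ge r_2$, where $r_1+r_2<1$. Put $\ell=(1-r_1-r_2)/2$. As in \eqref{2-9}, summation over the gaps gives, for $\delta\ge\ell$,
\begin{equation}\label{3-9}
\zeta_A(s)=\frac2s\Big(\delta^s+\frac{\ell^s}{\Delta(s)}\Big),\qquad\Delta(s)=1-r_1^s-r_2^s .
\end{equation}
Since $\Delta(0)=-1$, there is no pole at $0$, and $\DD(A)$ is the set of zeros of $\Delta$.

The vertical translates of $\Delta$ belong to the compact family $1-\vartheta_1r_1^s-\vartheta_2r_2^s$ with $|\vartheta_1|=|\vartheta_2|=1$. No member of this family has a multiple zero. Indeed, put $\alpha=\log r_2/\log r_1\ge1$. At a multiple zero the numbers $x_j=\vartheta_jr_j^s$ would satisfy $x_1+x_2=1$ and $x_1+\alpha x_2=0$. This forces $\alpha>1$, $x_1>1$ and $|x_2|<x_1$, whereas $|x_2|=|x_1|^\alpha$. By compactness and Hurwitz's theorem, in any vertical strip the function $\Delta$ has boundedly many zeros per unit height, $|\Delta'|$ is bounded below at these zeros, and $|\Delta|\gg_\xi1$ at distance at least $\xi$ from all zeros. Hence $A$ is tame, with simple poles.

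For $A=C_r$ the poles are $(\log2+2\pi ik)/\log(1/r)$ with $k\in\ZZ$. If $\log r/\log r'$ is irrational, then $\DD(C_r)+\DD(C_{r'})$ is dense on the line $\sigma=D_{C_r}+D_{C_{r'}}$, and each of its points has exactly one representation as a sum. By \eqref{1-8}, each such point in a domain of meromorphy is a pole. No such domain can therefore meet the line, as was asserted in the introduction.

\medskip
{\bf 3.7. Proof of Theorem 4.} Put $D=\log_32$ and $\omega_j=D+ijp$. By \eqref{3-9}, the poles of $\zeta_C$ are the $\omega_j$ with $j\in\ZZ$, and the residues are $2^{-\omega_j}/(\omega_j\log3)$. Theorem 2 shows that $\zeta_{C\times C}$ is meromorphic on $\CC$, with at most simple poles at the points $z=2D+ikp$ and no others. By \eqref{1-8}, the residue at such a point is
\[
\frac{2^{-z-1}S_k}{(\log3)^2\,\Gamma(1-z/2)},\qquad\text{where}\quad S_k=\sum_{j\in\ZZ}b_jb_{k-j},\quad b_j=\frac1{\omega_j}\Gamma\Big(\frac{1-\omega_j}2\Big).
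\]
Since $b_{-j}=\overline{b}_j$, we have $S_0>0$ and $S_{-k}=\overline{S}_k$. It is thus enough to prove that $S_k\ne0$ for $k\ge1$.

We have $D=0.6309\ldots$ and $p=5.7192\ldots$. Let $j\ge1$, and put $x=(1-D)/2=0.1845\ldots$ and $y=jp/2>2.85$. In the right half-plane, the remainder in Stirling's formula for $\log\Gamma(s)$ has modulus at most $1/(6|s|)$; see \cite[Section 5.11(ii)]{NIST}. Hence
\[
\log|\Gamma(x+iy)|=\tfrac12\log2\pi-\tfrac12D\log|x+iy|-\tfrac12\pi y+\big(y\arctan(x/y)-x\big)+\varrho
\]
with $|\varrho|<0.059$. Here $|y\arctan(x/y)-x|\le x^3/(3y^2)<0.001$. Moreover
\[
0\le\log\frac{|x+iy|}y<0.003,\qquad0\le\log\frac{|\omega_j|}{jp}<0.007 .
\]
Write $\mu=1+D/2$ and $q=e^{-\pi p/4}<0.02$. It follows that $|b_j|j^\mu q^{-j}$ differs from $\sqrt{2\pi}\,(p/2)^{-D/2}/p=0.3146\ldots$ by a factor between $e^{-0.07}$ and $e^{0.07}$, so that
\begin{equation}\label{3-10}
0.29\,j^{-\mu}q^j\le|b_j|\le0.34\,j^{-\mu}q^j\qquad(j\ge1).
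\end{equation}
Also $b_0=\Gamma(1+x)/(xD)>7$, because $\Gamma>0.88$ on the positive axis.

Since $2^\mu<2.5$ and $\sum_{j\ge1}j^{-\mu}\le1+2/D<4.2$, we have
\[
\sum_{j=1}^{k-1}j^{-\mu}(k-j)^{-\mu}\le2\Big(\frac k2\Big)^{-\mu}\sum_{j\ge1}j^{-\mu}\le21\,k^{-\mu}.
\]
We single out the terms $j=0$ and $j=k$ in $S_k$, and obtain from \eqref{3-10} that
\[
\begin{split}
|S_k|&\ge2b_0|b_k|-\sum_{j=1}^{k-1}|b_jb_{k-j}|-2\sum_{j\ge1}|b_jb_{k+j}|\\
&\ge k^{-\mu}q^k\Big(14\cdot0.29-21\cdot0.34^2-2\cdot0.34^2\,\frac{q^2}{1-q^2}\Big)>k^{-\mu}q^k .
\end{split}
\]
This proves that $\DD(C\times C)=2D+ip\ZZ$.

\smallskip
Finally, the two half-lines outside $[0,1]$ contribute $1$ to $W_C(u)$. So if the integral \eqref{1-5} for $C\times C$ is restricted to $(0,1)^2$, it becomes $(W_C(u)-1)^2$. The argument of Subsection 2.2, with $(0,1)^2$ in place of $A_\delta$, shows that \eqref{1-3} has the same poles, with the same multiplicities, as the Laplace transform of this function, namely
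\[
L_{C\times C}(s)-2L_C(s)+\frac1s .
\]
By Proposition 1, the three terms have simple poles exactly on $2D+ip\ZZ$, on $D+ip\ZZ$ and at $0$, respectively. These sets are disjoint, and their union is \eqref{1-4}. \fine

\bigskip
\end{document}
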